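# Electromagnetic finite-volume corrections to the hadronic vacuum polarization: all powers of $1/L$ and their removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two analytical results are derived for the order-$\alpha$ correction to the hadronic vacuum polarization in a periodic box of size $L$. The first is the complete large-volume expansion in $\mathrm{QED}_L$. The known $1/L^3$ term is followed by even powers only, and each of their coefficients is a moment of the structure functions of the real photon. The second is an explicit positive photon action for which every power of $1/L$ is absent. The remaining error is $O(e^{-\mu L})$ for every $\mu<m_\pi$, as in pure QCD. This compares with $1/L^4$ for $\mathrm{QED}_r$ and an expected $e^{-m_\pi L/2}$ for an infinite-volume photon propagator.

## 1. Introduction

The experimental uncertainty on the muon anomalous magnetic moment is now $14.5\times10^{-11}$ [1], while that of the Standard Model prediction is $62\times10^{-11}$ [2]. Nearly all of the latter comes from the hadronic vacuum polarization (HVP), which in [2] is taken from lattice QCD.

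Reducing it requires control over the electromagnetic corrections. Since the photon is massless, these generally depend on the box size as a power. Bijnens and collaborators [3,4] showed that in $\mathrm{QED}_L$ [5] the dependence begins at $1/L^3$, and they calculated the coefficient for pointlike pions. That result is extended here in two directions.

Sect. 2 treats $\mathrm{QED}_L$ to all orders in $1/L$ without a hadronic model. The main conclusion is that all power corrections beyond $1/L^3$ are fixed by the cross-sections for $\gamma^*\gamma\to$ hadrons. Sect. 3 constructs a new photon action. There the conclusion is that the photon need not make the approach to infinite volume any slower than it already is in QCD.

## 2. The complete expansion in $\mathrm{QED}_L$

The structure dependence at order $1/L^3$ was studied in [6]. The branch-cut contributions were left open there, and it was proposed to obtain them from the forward light-by-light amplitude, whose relation to the infinite-volume correction is given in [7]. The method below follows Lüscher's treatment of mass shifts [8], which was applied to the HVP in pure QCD in [9]. The closest analogue of our formula is the all-order expansion of hadron masses with C-periodic boundary conditions [10].

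We work in the Euclidean continuum with infinite time extent, at order $e^2$, and with the bare parameters of the infinite-volume theory. The observables are

$$
O=\int_{-\infty}^\infty dt\,f(t)\,G(t),\qquad G(t)=-\frac13\int d^3x\,\langle j_i(t,\vec x)\,j_i(0)\rangle , \tag{1}
$$

with $j_\mu$ the electromagnetic current and $f$ even and polynomially bounded. They include $a_\mu$, its windows and the time moments. The choice $f=(1-\cos Qt)/Q^2$ gives $\Pi(Q^2)$ with the sign used in [3], so that $a_\mu$ is a positively weighted integral of $\Pi(0)-\Pi(Q^2)$.

A Feynman-gauge photon with propagator $D(z)=1/(4\pi^2z^2)$ changes $O$ by $\int d^4z\,D(z)K(z)$, where

$$
K(z)=\frac{e^2}{6}\int d^4x\,d^4y\,f(x_0-y_0)\,\langle j_i(x)j_i(y)j_\rho(z)j_\rho(0)\rangle_c . \tag{2}
$$

Taking the connected part excludes the one-photon-reducible diagram, as usual. The kernel is even and invariant under spatial rotations. Its Fourier transform can thus be written as $h(k_0^2,p^2)$ with $p=|\vec k|$. Current conservation gives $h(0,0)=0$.

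We use three standard properties of QCD. Throughout, $\mu$ is any number with $0<\mu<m_\pi$.

1. Because of the mass gap, $K(z)=O(e^{-\mu|z|})$ at large $|z|$. Hence $h$ is analytic for $|\mathrm{Im}\,p|<m_\pi$.
2. At large momentum $h$ falls as $1/k^2$ up to logarithms, also in this strip. This is the operator product expansion, see [7].
3. At the real Euclidean momenta allowed in the box, QCD correlators differ from their infinite-volume values by $O(e^{-\mu L})$ [8,9]. This is also the input of [4].

The last property says that the kernel in the box is $\sum_{\vec n}K(z+\vec nL)$ up to exponentially small terms. Its integral over the box against a periodic propagator $D_{\rm per}$ then unfolds to an integral over all space:

$$
\Delta O\equiv O(L)-O(\infty)=\int_{\mathbb R^4}d^4z\,K(z)\,[D_{\rm per}(z)-D(z)]+O(e^{-\mu L}). \tag{3}
$$

The ultraviolet divergence and the counterterms cancel in this difference.

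For $\mathrm{QED}_L$, where the modes with $\vec k=0$ are dropped, we find

$$
\boxed{\;\Delta O=\frac{C_3}{L^3}+\sum_{\vec n\neq0}\frac{1}{4\pi^2|\vec n|L}\int_0^\mu dy\,e^{-y|\vec n|L}\,T(y)+O(e^{-\mu L})\;} \tag{4}
$$

with

$$
C_3=\frac12\int d^4z\,|z_0|\,K(z),\qquad T(y)=h(y^2,-y^2). \tag{5}
$$

To derive this, define $\rho(p)=\int\frac{dk_0}{2\pi}\,h/(k_0^2+p^2)$. It is continuous at $p=0$ because $h=O(k^2)$. Let $\Phi(r)$ be its three-dimensional Fourier transform. Poisson summation gives

$$
\Big[\frac1{L^3}\sum_{\vec k\ne0}-\int\frac{d^3k}{(2\pi)^3}\Big]\rho=-\frac{\rho(0)}{L^3}+\sum_{\vec n\ne0}\Phi(|\vec n|L). \tag{6}
$$

The identities $\int d^4z\,K=0$ and $\int\frac{dk_0}{2\pi}(\cos k_0z_0-1)/k_0^2=-|z_0|/2$ show that $\rho(0)=-C_3$. After the angular integration,

$$
\Phi(r)=\frac1{4\pi^2 i r}\int\frac{dk_0}{2\pi}\int_{-\infty}^\infty dp\;\frac{p\,e^{ipr}\,h(k_0^2,p^2)}{k_0^2+p^2}. \tag{7}
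$$

Now move the $p$ contour to $\mathrm{Im}\,p=\mu$. By property 1 the only singularity crossed is the photon pole $p=i|k_0|$, and this happens only for $|k_0|<\mu$. It contributes $e^{-|k_0|r}T(|k_0|)/(4\pi r)$ to the $k_0$ integrand.

The double integral along the shifted contour converges absolutely. At infinity this follows from property 2, and the singularities at $k_0=\pm\mu$, $\mathrm{Re}\,p=0$ are integrable in two dimensions. The shifted integral therefore contributes $O(e^{-\mu r}/r)$. Inserting both pieces in (6) gives (4).

The function $T$ is even and vanishes at the origin, so $T(y)=\sum_{l\ge1}T_l\,y^{2l}$. Integrating term by term gives the asymptotic series

$$
\Delta O\sim\frac{C_3}{L^3}+\sum_{l\ge1}\frac{C_{2l+2}}{L^{2l+2}},\qquad C_{2l+2}=\frac{(2l)!\,Z_{2l+2}}{4\pi^2}\,T_l . \tag{8}
$$

Here $Z_s=\sum_{\vec n\ne0}|\vec n|^{-s}$, with $Z_4=16.532$ and $Z_6=8.402$. No odd power other than $1/L^3$ occurs. That term comes entirely from the removed zero mode, and (5) expresses it, branch cuts included, as a single moment of the four-point function at zero spatial momenta.

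The other coefficients involve only a real photon, since $k^2=0$ in $T(y)$. Take $O=\Pi(Q^2)$. The constant in $f$ drops out by current conservation, and $h=-\mathcal M/(6e^2Q^2)$. Here $\mathcal M$ is the forward light-by-light amplitude with both pairs of indices contracted, as defined in [7]. In $T(y)$ it is evaluated at $\nu\equiv|k\cdot q|=Qy$, which lies below the threshold $(m_\pi^2+Q^2)/2$.

We now use one further input, the once-subtracted forward dispersion relation [7,11]:

$$
\mathcal M(\nu)=\mathcal M(0)+\frac{2\nu^2}{\pi}\int d\nu'\,\frac{\mathrm{Im}\,\mathcal M(\nu')}{\nu'(\nu'^2-\nu^2)},\qquad \mathrm{Im}\,\mathcal M=8\nu\,\sigma . \tag{9}
$$

In it $\sigma=\sigma_T-\frac12\sigma_L$, where $\sigma_{T,L}$ are the cross-sections for a transverse or longitudinal virtual photon on an unpolarized real photon, at $s=2\nu-Q^2$. The subtraction constant vanishes because $T(0)=0$. Hence

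$$
T(y)=-\frac{16y^2}{3\pi e^2}\int ds\,\frac{\sigma(s,Q^2)}{(s+Q^2)^2-4Q^2y^2}. \tag{10}
$$

In terms of $x=Q^2/(s+Q^2)$ and the photon structure functions, $F_2^\gamma-\frac32F_L^\gamma=Q^2\sigma/(4\pi^2\alpha)$, the coefficients are

$$
\begin{aligned}
C_{2l+2}(Q^2)&=-\frac{(2l)!\,Z_{2l+2}}{3\pi^4\alpha}\,(4Q^2)^{l-1}\int ds\,\frac{\sigma(s,Q^2)}{(s+Q^2)^{2l}}\\
&=-\frac{4^l(2l)!\,Z_{2l+2}}{3\pi^2Q^{2l+2}}\int_0^1dx\,x^{2l-2}\Big[F_2^\gamma-\frac32F_L^\gamma\Big](x,Q^2).
\end{aligned}\tag{11}
$$

Those for $a_\mu$ follow by integrating over $Q^2$ with the usual weight.

Eq. (11) shows that the series *terminates* for every Taylor coefficient of $\Pi$. The coefficient of $Q^{2N}$ contains no power beyond $1/L^{2N+4}$. In particular, the slope $\Pi'(0)$ has only the powers $1/L^3$, $1/L^4$ and $1/L^6$.

We also obtain the leading term in minimal $\mathrm{QED}_r$ [12], which adds $\rho(2\pi/L)/L^3$ to (6). Writing $h=h_1k_0^2+h_2p^2+\dots$ gives $T_1=h_1-h_2$ and $\rho(p)=\rho(0)-T_1p/2+O(p^2)$. The $1/L^3$ term cancels, and $C_4$ is multiplied by $1-2\pi^3/Z_4=-2.75$.

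As an illustration we evaluate the two longest-range contributions, with a common pion mass $m$. For pointlike charged pions, the tree-level $\gamma^*\gamma\to\pi^+\pi^-$ amplitude, squared and contracted on both photon indices, is

$$
e^4\Big\{8+4(Q^2+4m^2)\Big[\frac{m^2}{t_+^2}+\frac{m^2}{t_-^2}-\frac{s-2m^2}{t_+t_-}\Big]\Big\},\qquad t_\pm=\frac{s+Q^2}{2}(1\pm v\cos\theta),
$$

with $v=\sqrt{1-4m^2/s}$. Its angular average times $v/[16\pi(s+Q^2)]$ equals $4\sigma$, so

$$
\sigma=\frac{2\pi\alpha^2}{s+Q^2}\Big[v+\frac{Q^2+4m^2}{(s+Q^2)^2}\Big(sv-(s-2m^2)\ln\frac{1+v}{1-v}\Big)\Big]. \tag{12}
$$

After expanding in $Q^2$ the integrals over $s$ are beta functions. They give

$$
\int\frac{\sigma\,ds}{(s+Q^2)^2}=\frac{\pi\alpha^2}{45m^4}-\frac{5\pi\alpha^2Q^2}{504m^6}+\dots,\qquad \int\frac{\sigma\,ds}{(s+Q^2)^4}=\frac{11\pi\alpha^2}{18900m^8}+\dots \tag{13}
$$

The first term provides a check on (11). The scalar Euler–Heisenberg Lagrangian is $\alpha^2[7(\vec E^2-\vec B^2)^2+4(\vec E\cdot\vec B)^2]/(360m^4)$ [13]. Averaged over isotropic fluctuations with $\langle\vec E^2\rangle=\langle\vec B^2\rangle=\epsilon$, it shifts the permittivity by $8\alpha^2\epsilon/(135m^4)$. With the Casimir energy density $\epsilon=-Z_4/(\pi^2L^4)$ this is exactly $e^2C_4(0)/L^4$.

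For $\pi^0$ exchange with transition form factor $F$, the amplitude of [7] reads

$$
h=\frac{e^2}{3}\,p^2F^2\sum_\pm\frac1{(k\pm q)^2+m^2}. \tag{14}
$$

At $k^2=0$ this agrees with (10) for $\sigma=2\pi^3\alpha^2(m^2+Q^2)F^2\delta(s-m^2)$, which is a second check. It vanishes at $p=0$, so the $\pi^0$ pole does not contribute to $C_3$.

The resulting terms for the slope are given in Tab. 1. We take $F=1/(4\pi^2f_\pi)$, so that $\xi\equiv m^2F^2\approx1.37\times10^{-3}$.

| | $1/(mL)^3$ | $1/(mL)^4$ | $1/(mL)^6$ |
|---|---|---|---|
| $\pi^\pm$ loop | $-\dfrac{5}{1024}=-0.00488$ | $\dfrac{5Z_4}{756\pi^3}=0.00353$ | $-\dfrac{88Z_6}{4725\pi^3}=-0.00505$ |
| $\pi^0$ pole | $0$ | $\dfrac{4Z_4\xi}{3\pi}=0.0096$ | $-\dfrac{64Z_6\xi}{\pi}=-0.234$ |

*Table 1: Coefficients of all power corrections to $m^2\Pi'(0)/\alpha$ from the two contributions. The top-left entry is the slope of the result of [3,4], with the factor $e^2$ restored.*

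At $mL=4$ the three columns contribute $-7.6$, $+5.1$ and $-5.8$ in units of $10^{-5}$. The terms beyond $1/L^3$ are thus individually comparable to it, and they are dominated by a contribution that scalar QED does not contain. This is a reason to remove all powers at once.

## 3. A photon action without power corrections

Several ways of reducing the volume dependence are known. Reweighting finitely many photon modes removes finitely many terms [14]. In $\mathrm{QED}_r$ and with C-periodic boundary conditions the HVP corrections start at $1/L^4$ [6,10,12]. A photon mass gives exponential convergence but requires a further extrapolation [15]. In $\mathrm{QED}_\infty$ the infinite-volume propagator is inserted directly in the diagrams [16,17], and the remaining error is expected to be of order $e^{-m_\pi L/2}$ [7].

No periodic function can equal $D(z)$ everywhere in a ball of radius larger than $L/2$. However, $K$ is rotation invariant, so (3) depends only on the *spherical mean* of $D_{\rm per}$. We show that this mean can be made exact out to nearly $L$.

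The idea of reweighting modes is that of [14], and rotational invariance has been used to reduce the photon integral to a radial one in, e.g., [18]. The new ingredient is that the usual mode sum and a radial sum have errors of opposite sign.

Write $\kappa=|k_0|$ and $\vec k=2\pi\vec n/L$, and define

$$
S_A=\sum_{\vec n\neq0}\frac{e^{-\kappa|\vec n|L}}{4\pi|\vec n|L},\qquad S_B=\frac{\kappa}{2\pi(e^{\kappa L}-1)},\qquad \beta=\frac{S_A}{S_A+S_B}. \tag{15}
$$

The ratio $\beta$ depends only on $\kappa L$. If $|\vec n|$ is a positive integer, let $b_{\vec n}$ be $4\pi|\vec n|^2$ divided by the number of integer vectors of that length. Otherwise let $b_{\vec n}=0$. Finally choose a length $0<R<L$ and set

$$
g=\Big[\frac{\sin(Rk/8)}{Rk/8}\Big]^8,\qquad k=\sqrt{k_0^2+\vec k^2}. \tag{16}
$$

The action, in Feynman gauge and with $\vec k=0$ included, is

$$
\boxed{\;S=\frac1{2L^3}\sum_{\vec k}\int\frac{dk_0}{2\pi}\,\frac{k^2}{w}\,|A_\mu(k)|^2,\qquad w=1-\beta\,g\,(1-b_{\vec n})\;} \tag{17}
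$$

It contains no hadronic input. We call its propagator $D_\star$. In momentum space this is $w/k^2$.

The action is positive. Indeed $w=(1-\beta g)+\beta g\,b_{\vec n}$ with $0<\beta\le1$ and $b_{\vec n}\geq0$, and $0\le g<1$ for $k\ne0$. It is also infrared finite. For $\kappa\to0$ one has $S_A\simeq1/(L^3\kappa^2)$ and $S_B\to1/(2\pi L)$, so at $\vec k=0$ the propagator tends to $L^2/(2\pi)+R^2/48$.

Every shell of integer radius contains at least six vectors, so $b_{\vec n}\le\vec k^2L^2/(6\pi)$. It follows that $w\le1+4L^2/R^2$ and that $w-1=O(k^{-6})$ at large $k$. The counterterms are therefore the usual ones, and photon fields can be drawn mode by mode as in $\mathrm{QED}_L$.

The central property is the exact identity

$$
\int\frac{d\Omega_{\vec z}}{4\pi}\,D_\star(z_0,\vec z)=\frac1{4\pi^2(z_0^2+\vec z^{\,2})}\qquad\text{for all }z_0\text{ and }0<|\vec z|<L-R. \tag{18}
$$

To prove it, consider two approximations to the integral $\mathcal I[\phi]=\int d^3k\,\phi(|\vec k|)/(2\pi)^3$ of an even function $\phi$:

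$$
\mathcal A[\phi]=\frac1{L^3}\sum_{\vec n}\phi(|\vec k|),\qquad \mathcal B[\phi]=\frac1{L^3}\sum_{\vec n}b_{\vec n}\,\phi(|\vec k|)=\frac{1}{2\pi L}\sum_{p\in2\pi\mathbb Z/L}p^2\phi(p). \tag{19}
$$

The second is the trapezoidal rule for the radial integral. Let

$$
\Psi(r)=\frac{1}{4\pi^2 i r}\int_{-\infty}^\infty dp\;p\,e^{ipr}\phi(p)
$$

be the three-dimensional Fourier transform of $\phi$. The one-dimensional transform of $p^2\phi/(2\pi)$ is then $(r\Psi)'$. Poisson summation in three dimensions and in one dimension gives

$$
\mathcal A-\mathcal I=\sum_{\vec n\ne0}\Psi(|\vec n|L),\qquad \mathcal B-\mathcal I=2\sum_{N\ge1}(r\Psi)'\big|_{r=NL}. \tag{20}
$$

Fix $\kappa>0$ and $|\vec z|<L-R$. The spherical mean of $e^{i\vec k\cdot\vec z}$ is $u(p)=\sin(p|\vec z|)/(p|\vec z|)$. We apply (20) to $\phi=g\,u/(p^2+\kappa^2)$.

The numerator is entire in $p$. Since $|\mathrm{Im}\sqrt{\kappa^2+p^2}|\le|\mathrm{Im}\,p|$ and $|\sin\zeta/\zeta|\le e^{|\mathrm{Im}\,\zeta|}$, it is bounded by $e^{(R+|\vec z|)|\mathrm{Im}\,p|}$. For $r>R+|\vec z|$, and so for all $r\ge L$, the contour in $\Psi$ can be closed in the upper half-plane. The only pole is $p=i\kappa$, where $g=1$. Thus $\Psi(r)=u(i\kappa)\,e^{-\kappa r}/(4\pi r)$ in that range, and (20) becomes

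$$
\mathcal A[\phi]-\mathcal I[\phi]=+S_A\,u(i\kappa),\qquad \mathcal B[\phi]-\mathcal I[\phi]=-S_B\,u(i\kappa). \tag{21}
$$

These are the two errors of opposite sign.

The part of $D_\star$ with $w=1$ is, at fixed $k_0$, the sum of the Yukawa potential and its periodic images. By the mean-value property of the Yukawa equation, the spherical mean of each image is $u(i\kappa)$ times its value at the origin. Adding the part proportional to $\beta g$, the full spherical mean at fixed $k_0$ is

$$
\frac{e^{-\kappa|\vec z|}}{4\pi|\vec z|}+S_A\,u(i\kappa)+\beta\,(\mathcal B-\mathcal A)[\phi]=\frac{e^{-\kappa|\vec z|}}{4\pi|\vec z|}+\big[S_A-\beta(S_A+S_B)\big]u(i\kappa). \tag{22}
$$

The square bracket vanishes by (15). The Fourier transform of the remaining term in $k_0$ is the right-hand side of (18), which completes the proof.

We now insert (18) in (3). The region $|\vec z|<L-R$ contributes nothing. To bound the rest, write $D_\star=D_L+E$ with $D_L$ the $\mathrm{QED}_L$ propagator. The latter is bounded by a constant over the squared distance to the nearest image of the origin, which is locally integrable. The Fourier representation of $E$ converges absolutely because $g\le(8/Rk)^8$, and it gives $|E|\le\text{const}\times L^6/R^8$.

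By property 1 the remaining integral is then at most a power of $L$ times $e^{-\mu(L-R)}$. The weights likewise multiply the hadronic error of property 3 by at most a power of $L$. Both powers can be absorbed, since $\mu<m_\pi$ is arbitrary. For every observable (1), at fixed $R$ or at fixed $R/L$, we obtain

$$
\boxed{\;\Delta O=O\big(e^{-\mu(L-R)}\big)\quad\text{for every }\mu<m_\pi\;} \tag{23}
$$

All powers of $1/L$ are gone, whatever the hadronic structure. The exponent improves on the $\mathrm{QED}_\infty$ estimate as soon as $R<L/2$. At fixed $R$ it is the exponent of pure QCD.

The action also helps for neutral correlators whose kernel decays exponentially but is not rotation invariant, such as those at nonzero spatial momentum. Keep $R/L\leq1/2$ fixed and consider $H=D_\star-D$ for $|\vec z|<L/2$.

Its fourth spatial derivatives are $O(L^{-6})$, uniformly in $z_0$. For $D_L-D$ this follows from the differentiated image sum, which converges absolutely. For $E$ it follows from the $k^{-8}$ decay of $g$. Cubic symmetry then gives

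$$
H=H_0(z_0)+H_2(z_0)\,\vec z^{\,2}+O(|\vec z|^4/L^6).
$$

Eq. (18) forces $H_0=H_2=0$, and the region $|\vec z|\ge L/2$ is exponentially suppressed. Even for these correlators the correction is therefore $O(1/L^6)$.

## 4. Conclusions

We have determined the order-$\alpha$ volume dependence of the HVP in $\mathrm{QED}_L$ to all orders in $1/L$. It consists of a zero-mode term at $1/L^3$ and of even powers whose coefficients are the structure-function moments (11). We have also given a positive photon action, (17), that removes all of these terms and converges with the exponent of pure QCD.

The results hold at first order in $\alpha$, in the continuum and for infinite time extent, and they rest on the standard inputs stated in Sect. 2. The new action is nonlocal in space and time, and we do not claim that it has a transfer matrix. Since it retains the spatial zero mode, the one-photon-reducible diagram has to be subtracted explicitly. Charged-hadron masses used to fix the counterterms need their own volume correction, for instance that of [17]. The prefactor in (23) has not been evaluated, so the size of the gain at present lattice volumes remains to be determined.
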